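\documentclass[12pt,reqno]{article}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\Y}{\mathbb Y}
\newcommand{\E}{\mathbf E}

\begin{document}

\title{A short proof of the central limit theorem for extremal characters of the infinite symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An extremal character of the infinite symmetric group defines a random Young diagram with $n$ boxes.
For distinct Thoma parameters, Bufetov and M\'eliot proved that its first rows and columns
have Gaussian fluctuations. Bufetov also showed that they stay within bounded mean distance
of the letter counts of a random word. We deduce both theorems from one observation:
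the branching rule for Schur functions is a part of the sum in the Pieri rule.
The argument treats all Thoma parameters at once and bounds an exponential moment of the distance.
\end{abstract}

\section{Introduction}

Write $\Y_n$ for the set of Young diagrams of size $n$. A diagram $\lambda$ has rows $\lambda_i$,
columns $\lambda'_j$ and size $|\lambda|$, and $\dim\lambda$ counts the standard tableaux of shape $\lambda$.
Thoma \cite{Th} showed that the extremal characters of the infinite symmetric group are indexed by
the collections $\cP=(\{\alpha_i\},\{\beta_j\},\gamma)$ with
\begin{equation*}
\alpha_1\ge\alpha_2\ge\dots\ge0,\quad \beta_1\ge\beta_2\ge\dots\ge0,\quad \gamma\ge0,\quad
\sum_i\alpha_i+\sum_j\beta_j+\gamma=1 .
\end{equation*}
The restriction of such a character to the symmetric group of degree $n$ is a convex combination
of normalised irreducible characters. Its coefficients form a probability measure
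$M_n^{\cP}$ on $\Y_n$. Let $\lambda(n)$ be a random diagram with this law.

Vershik and Kerov \cite{VK} proved that $\lambda_i(n)/n\to\alpha_i$ and $\lambda'_j(n)/n\to\beta_j$
in probability. For finitely many $\alpha$-parameters and no others, the fluctuations were studied in
\cite{ARS,ITW,HX}, and for a geometric sequence of $\alpha$-parameters in \cite{FM}.
The general central limit theorem is due to Bufetov \cite{Buf} and M\'eliot \cite{Mel}.
The purpose of this note is to give a short proof of it, and of the finer theorem from which Bufetov derives it.

Throughout, $\cP$ and integers $K,L\ge0$ are fixed, subject to
\begin{equation}\label{gaps}
\alpha_1>\dots>\alpha_K>\alpha_{K+1},\qquad \beta_1>\dots>\beta_L>\beta_{L+1}.
\end{equation}
In \cite{Buf} it is assumed that $\alpha_K,\beta_L>0$ and that neither sequence has a repeated
nonzero term. This implies \eqref{gaps}.

\begin{theorem}[\bf Central limit theorem]\label{clt}
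Assume \eqref{gaps} and put $\theta=(\alpha_1,\dots,\alpha_K,\beta_1,\dots,\beta_L)$. As $n\to\infty$, the vector
\begin{equation*}
\frac{\bigl(\lambda_1(n),\dots,\lambda_K(n),\lambda'_1(n),\dots,\lambda'_L(n)\bigr)-n\theta}{\sqrt n}
\end{equation*}
converges in law to the centred Gaussian vector $(Z_1,\dots,Z_{K+L})$ with
\begin{equation*}
\E Z_r^2=\theta_r-\theta_r^2,\qquad \E Z_rZ_s=-\theta_r\theta_s\quad(r\ne s).
\end{equation*}
\end{theorem}

Some condition like \eqref{gaps} is needed, since equal parameters lead to the eigenvalues of
Gaussian Hermitian matrices \cite{Joh,Mel}.

The finer theorem concerns random words in the alphabet
$\cA=\{x_1,x_2,\dots\}\cup\{y_1,y_2,\dots\}\cup G$, where $G$ is a real interval.
Let $\mu_n^{\cP}$ be the law of a word $w$ of $n$ independent letters, each of which is
$x_i$ with probability $\alpha_i$, is $y_j$ with probability $\beta_j$,
and is a uniform point of $G$ with probability $\gamma$.
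Let $N_z(n)$ count the occurrences of a letter $z$ in $w$.

Choose a linear order $p$ on $\cA$, as in \cite{KV,Buf}. The generalised RSK-algorithm row-inserts
the letters of $w$ one after another, with the convention that only the letters $x_i$ may repeat in a row.
Let $\phi_p(w)\in\Y_n$ be the shape of the resulting tableau. Kerov and Vershik \cite{KV} proved that
$\phi_p(w)$ has law $M_n^{\cP}$, so we may and do take $\lambda(n)=\phi_p(w)$. Put
\begin{equation*}
\epsilon_i(n)=\lambda_i(n)-N_{x_i}(n),\qquad \epsilon'_j(n)=\lambda'_j(n)-N_{y_j}(n).
\end{equation*}

\begin{theorem}\label{coupling}
Assume \eqref{gaps}. There are $\delta>0$ and $C<\infty$, independent of $n$ and $p$, such that
\begin{equation*}
\E\, e^{\delta|\epsilon_i(n)|}\le C\quad(1\le i\le K),\qquad
\E\, e^{\delta|\epsilon'_j(n)|}\le C\quad(1\le j\le L).
\end{equation*}
In particular, $\E|\epsilon_i(n)|<C/\delta$ and $\E|\epsilon'_j(n)|<C/\delta$ for these $i,j$ and all $n$.
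\end{theorem}

The last assertion is \cite[Theorem 2]{Buf}. The proof there follows pairs of letters through the bumping
process and compares them with a reflected random walk. It also uses Greene's theorem, a theorem
on changing the order of the alphabet, and a reduction to finite alphabets by merging letters.
M\'eliot's proof of Theorem \ref{clt} uses moment computations in the algebra of observables of diagrams.
We need none of these steps. We show that multiplying $\alpha_k$ by a number $u$ close to $1$ multiplies the Schur function
$s_\lambda$ by $u^{\lambda_k}$, up to a factor bounded uniformly in $\lambda$.
The same operation multiplies the weight of a word by $u^{N_{x_k}(n)}$.
Comparing the two gives Theorem \ref{coupling}.

The closest argument we know is Gorin's proof of the law of large numbers for Macdonald coherent measures
\cite{Gor}, which already combines a leading-monomial estimate with exponential tilting.
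His estimate is for finitely many variables and has an error that grows with the diagram;
the remaining parameters are handled by additional couplings. Our Lemma \ref{sandwich} is confined to Schur functions,
but it loses only a constant factor and allows infinitely many $\alpha_i,\beta_j$ and $\gamma>0$.
For finitely many variables $a_1>\dots>a_d>0$ it gives the classical bounds
\begin{equation*}
1\le \frac{s_\lambda(a_1,\dots,a_d)}{a_1^{\lambda_1}\cdots a_d^{\lambda_d}}\le\prod_{i<j}\frac1{1-a_j/a_i}
\qquad(\lambda'_1\le d),
\end{equation*}
which compare an irreducible character with its highest weight and with a Verma character.
This ratio also appears in work on conditioned random walks \cite{OC,LLP}.
For the same finite setting, O'Donnell and Wright \cite{OW} obtained the sharp inequality
$\sum_{i\le k}\E\,\epsilon_i(n)\le\sum_{i\le k<j}\alpha_j/(\alpha_i-\alpha_j)$.

{\it Remark 1}. As in \cite{Buf}, the constants depend on the fixed collection $\cP$. This cannot be avoided:
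if $\alpha_1>\alpha_2$ and $\alpha_1+\alpha_2=1$, then $\E\,\epsilon_1(n)\to\alpha_2/(\alpha_1-\alpha_2)$; see \cite{ITW,OW}.

{\it Remark 2}. The poissonized versions stated in \cite{Buf} follow as well. The bounds of Theorem \ref{coupling}
are uniform in $n$, so they hold for a word of Poisson length with mean $\nu$. Its letter counts are
independent Poisson variables. Hence Theorem \ref{clt} holds with $\nu$ in place of $n$ and with independent
$Z_r$ of variances $\theta_r$.

\section{Main lemmas}

\subsection{}

We first list the classical identities that will be used. It is convenient to allow collections
$\cQ=(\{a_i\},\{b_j\},c)$ which are nonnegative and nonincreasing as before, but have an arbitrary finite mass
$|\cQ|=\sum a_i+\sum b_j+c$. Such a collection defines a homomorphism $f\mapsto f(\cQ)$ from the algebra
of symmetric functions to $\mathbb R$. Its values on the complete symmetric functions $h_r$ are given by
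\begin{equation}\label{H}
H_{\cQ}(t)=\sum_{r\ge0}h_r(\cQ)\,t^r=e^{ct}\prod_{i\ge1}\frac{1+b_it}{1-a_it}.
\end{equation}
Since the mass is finite, the series converges whenever $a_1|t|<1$.

Let $\cQ^{(k)}$ be $\cQ$ with $a_1,\dots,a_k$ deleted, and let $\cQ'=(\{b_j\},\{a_i\},c)$.
Let $\lambda^{(k)}=(\lambda_{k+1},\lambda_{k+2},\dots)$ be $\lambda$ with its first $k$ rows deleted. We write
$\kappa\prec\lambda$ if $\lambda_1\ge\kappa_1\ge\lambda_2\ge\kappa_2\ge\cdots$.

\begin{proposition}\label{schur}
The Schur functions satisfy
\begin{align}
s_\lambda(\cQ)&=\sum_{\kappa:\ \kappa\prec\lambda}a_1^{|\lambda|-|\kappa|}\,s_\kappa(\cQ^{(1)})
&&\text{(branching rule)},\label{branch}\\
h_r\,s_\lambda&=\sum_{\kappa:\ \lambda\prec\kappa,\ |\kappa|=|\lambda|+r}s_\kappa
&&\text{(Pieri rule)},\label{pieri}\\
s_\lambda(\cQ)&=s_{\lambda'}(\cQ')
&&\text{(duality)}.\label{dual}
\end{align}
\end{proposition}

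\begin{proof}
The first two rules are in \cite[I.5]{Mac}. Here $\cQ$ arises from $\cQ^{(1)}$ by adjoining the single
variable $a_1$, because $H_{\cQ}(t)=H_{\cQ^{(1)}}(t)/(1-a_1t)$. The third is \cite[I.(3.8)]{Mac}, because the
elementary symmetric functions satisfy $\sum_r e_r(\cQ)t^r=1/H_{\cQ}(-t)=H_{\cQ'}(t)$.
\end{proof}

\begin{proposition}[\cite{VK}, {\cite[Theorem 1]{KV}}]\label{kv}
For every collection $\cP$ of mass $1$ and every $\lambda\in\Y_n$,
\begin{equation*}
M_n^{\cP}(\lambda)=\dim\lambda\cdot s_\lambda(\cP)=\mu_n^{\cP}\{w:\phi_p(w)=\lambda\}.
\end{equation*}
\end{proposition}

The first equality is the standard formula for $M_n^{\cP}$. The second was already needed to state
Theorem \ref{coupling}. Apart from it, we use only that the map $\phi_p$ does not depend on $\cP$.

By homogeneity, $s_\lambda(\cQ)=|\cQ|^{|\lambda|}s_\lambda(\cQ/|\cQ|)$ if $|\cQ|>0$. The first equality of
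Proposition \ref{kv} therefore gives
\begin{equation}\label{pos}
s_\lambda(\cQ)\ge0\quad\text{for all $\lambda$ and $\cQ$},
\end{equation}
the case $|\cQ|=0$ being trivial.

\subsection{}

The following lemma is the only estimate of Schur functions that we need.

\begin{lemma}\label{sandwich}
Let $\cQ$ be a collection with $a_1>\dots>a_k>a_{k+1}$. Put
\begin{equation*}
T_\lambda(\cQ)=a_1^{\lambda_1}\cdots a_k^{\lambda_k}\,s_{\lambda^{(k)}}(\cQ^{(k)}),\qquad
B(\cQ)=\prod_{i=1}^kH_{\cQ^{(i)}}(1/a_i).
\end{equation*}
Then $B(\cQ)<\infty$, and for every diagram $\lambda$
\begin{equation*}
T_\lambda(\cQ)\le s_\lambda(\cQ)\le B(\cQ)\,T_\lambda(\cQ).
\end{equation*}
\end{lemma}

\begin{proof}
The series $H_{\cQ^{(i)}}(1/a_i)$ converges because $a_{i+1}<a_i$.

Let $k=1$. Evaluate the Pieri rule for $h_rs_{\lambda^{(1)}}$ at $\cQ^{(1)}$,
multiply by $a_1^{\lambda_1-r}$ and sum over $r\ge0$. This gives
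\begin{equation}\label{full}
B(\cQ)\,T_\lambda(\cQ)=\sum_{\kappa:\ \kappa_1\ge\lambda_2\ge\kappa_2\ge\lambda_3\ge\cdots}
a_1^{|\lambda|-|\kappa|}\,s_\kappa(\cQ^{(1)}).
\end{equation}
All terms are nonnegative by \eqref{pos}. By the branching rule, the terms with $\kappa_1\le\lambda_1$ add up to
$s_\lambda(\cQ)$. One of these, the term $\kappa=\lambda^{(1)}$, equals $T_\lambda(\cQ)$. This proves both inequalities.

For general $k$, apply the case $k=1$ successively to the pairs
$(\lambda,\cQ)$, $(\lambda^{(1)},\cQ^{(1)})$, \dots, $(\lambda^{(k-1)},\cQ^{(k-1)})$.
\end{proof}

\subsection{}

Next we change the weight of a single letter.

\begin{lemma}\label{tilt}
Let $z$ be one of the letters $x_i,y_j$. Let $\cP_u$ be obtained from $\cP$ by multiplying the parameter of $z$
by $u>0$, and suppose that its sequences are still nonincreasing. Then for every $\lambda\in\Y_n$
\begin{equation*}
\E\bigl[u^{N_z(n)}\,\mathbf 1_{\{\lambda(n)=\lambda\}}\bigr]=\dim\lambda\cdot s_\lambda(\cP_u).
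\end{equation*}
\end{lemma}

\begin{proof}
Put $m=|\cP_u|$. The measure $u^{N_z(n)}\mu_n^{\cP}$ on $\cA^n$ is the product measure in which the letters have
weights $\cP_u$. Thus it equals $m^n\mu_n^{\cP_u/m}$. By Proposition \ref{kv}, it gives the set
$\{\phi_p=\lambda\}$ the mass $m^n\dim\lambda\cdot s_\lambda(\cP_u/m)=\dim\lambda\cdot s_\lambda(\cP_u)$.
\end{proof}

\section{Proofs of theorems}

\subsection{The proof of Theorem \ref{coupling}}

By \eqref{gaps}, we can choose $\delta>0$ so small that \eqref{gaps} remains true when any one of
$\alpha_1,\dots,\alpha_K,\beta_1,\dots,\beta_L$ is multiplied by $e^{\delta}$ or by $e^{-\delta}$.

Fix $k\le K$ and $u=e^{\pm\delta}$, and let $\cP_u$ be $\cP$ with $\alpha_k$ replaced by $u\alpha_k$.
Lemma \ref{sandwich} applies to both collections. They agree after the first $k$ of the $\alpha$-parameters are deleted, so
$T_\lambda(\cP_u)=u^{\lambda_k}T_\lambda(\cP)$. Hence, for every $\lambda$,
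\begin{equation}\label{ratio}
u^{-\lambda_k}s_\lambda(\cP_u)\le B(\cP_u)\,T_\lambda(\cP)\le B(\cP_u)\,s_\lambda(\cP).
\end{equation}
Lemma \ref{tilt} with $z=x_k$ now gives
\begin{equation}\label{moment}
\E\,u^{-\epsilon_k(n)}
=\sum_{\lambda\in\Y_n}\dim\lambda\cdot u^{-\lambda_k}s_\lambda(\cP_u)
\le B(\cP_u)\sum_{\lambda\in\Y_n}M_n^{\cP}(\lambda)=B(\cP_u).
\end{equation}
Adding these bounds for the two values of $u$, we obtain
\begin{equation*}
\E\,e^{\delta|\epsilon_k(n)|}\le B(\cP_{e^{\delta}})+B(\cP_{e^{-\delta}}).
\end{equation*}
The right-hand side is finite and involves neither $n$ nor $p$.

For a column $k\le L$, let $\cP_u$ instead be $\cP$ with $\beta_k$ replaced by $u\beta_k$.
By \eqref{dual}, inequality \eqref{ratio} for $\lambda'$ and $\cP'$ reads
\begin{equation*}
u^{-\lambda'_k}s_\lambda(\cP_u)\le B\bigl((\cP_u)'\bigr)\,s_\lambda(\cP).
\end{equation*}
The computation \eqref{moment} with $z=y_k$ gives $\E\,u^{-\epsilon'_k(n)}\le B((\cP_u)')$, and we again add the bounds for
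$u=e^{\pm\delta}$.

Take for $C$ the largest of the $K+L$ constants obtained. The bounds on first moments follow from
$\delta|x|<e^{\delta|x|}$. \qed

\subsection{The proof of Theorem \ref{clt}}

The vector $N(n)=(N_{x_1}(n),\dots,N_{x_K}(n),N_{y_1}(n),\dots,N_{y_L}(n))$ is a sum of $n$ independent identically
distributed vectors, one for each position in $w$. The coordinates of a summand are indicators of disjoint events
with probabilities $\theta_r$. They have variances $\theta_r-\theta_r^2$ and covariances $-\theta_r\theta_s$.
By the classical central limit theorem, $(N(n)-n\theta)/\sqrt n$ converges in law to $(Z_1,\dots,Z_{K+L})$.

The vector in Theorem \ref{clt} differs from this one by
\begin{equation*}
\bigl(\epsilon_1(n),\dots,\epsilon_K(n),\epsilon'_1(n),\dots,\epsilon'_L(n)\bigr)/\sqrt n .
\end{equation*}
By Theorem \ref{coupling} the difference tends to $0$ in $L^1$, so the two vectors have the same limit law. \qed

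\medskip

{\it Remark 3}. For Theorem \ref{clt} alone, the RSK-algorithm can be dispensed with.
Multiply the parameters $\theta_1,\dots,\theta_{K+L}$ by numbers $u_1,\dots,u_{K+L}$ close to $1$, and call the
resulting collection $\cP_{\mathbf u}$. By \eqref{branch}, \eqref{dual} and \eqref{pos},
$\dim\lambda\cdot s_\lambda(\cP_{\mathbf u})$ is a polynomial in the $u_r$ with nonnegative coefficients.
Take its coefficient of $\prod u_r^{N_r}$ as the probability of the pair $(\lambda,N)$.
Setting all $u_r=1$ shows that $\lambda$ has law $M_n^{\cP}$. Summing over $\lambda\in\Y_n$ gives
$|\cP_{\mathbf u}|^n=(1+\sum_r(u_r-1)\theta_r)^n$, so $N$ has the law of $N(n)$.
For this pair the identity of Lemma \ref{tilt} holds by definition, and the proofs above apply unchanged.

\begin{thebibliography}{99}

\bibitem{ARS} R.~Alicki, S.~Rudnicki, S.~Sadowski,
{\it Symmetry properties of product states for the system of $N$ $n$-level atoms},
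J. Math. Phys. {\bf 29} (1988), 1158--1162.

\bibitem{Buf} A.~Bufetov,
{\it A central limit theorem for extremal characters of the infinite symmetric group},
Funct. Anal. Appl. {\bf 46} (2012), no.~2, 83--93; arXiv:1105.1519.

\bibitem{FM} V.~F\'eray, P.-L.~M\'eliot,
{\it Asymptotics of $q$-Plancherel measures},
Probab. Theory Related Fields {\bf 152} (2012), 589--624.

\bibitem{Gor} V.~Gorin,
{\it A law of large numbers for Macdonald coherent measures}, arXiv:2609.14217 (2026).

\bibitem{HX} C.~Houdr\'e, H.~Xu,
{\it On the limiting shape of Young diagrams associated with inhomogeneous random words},
in: High Dimensional Probability VI, Birkh\"auser, 2013; arXiv:0901.4138.

\bibitem{ITW} A.~Its, C.~Tracy, H.~Widom,
{\it Random words, Toeplitz determinants and integrable systems. I},
in: Random Matrix Models and Their Applications, Cambridge Univ. Press, 2001; arXiv:math/9909169.

\bibitem{Joh} K.~Johansson,
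{\it Discrete orthogonal polynomial ensembles and the Plancherel measure},
Ann. of Math. {\bf 153} (2001), 259--296.

\bibitem{KV} S.~Kerov, A.~Vershik,
{\it The characters of the infinite symmetric group and probability properties of the
Robinson--Schensted--Knuth algorithm},
SIAM J. Algebraic Discrete Methods {\bf 7} (1986), 116--124.

\bibitem{LLP} C.~Lecouvey, E.~Lesigne, M.~Peign\'e,
{\it Conditioned one-way simple random walk and representation theory}, arXiv:1202.3604 (2012).

\bibitem{Mac} I.~G.~Macdonald,
{\it Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem{Mel} P.-L.~M\'eliot,
{\it A central limit theorem for the characters of the infinite symmetric group and of the infinite Hecke algebra},
arXiv:1105.0091 (2011).

\bibitem{OC} N.~O'Connell,
{\it Conditioned random walks and the RSK correspondence},
J. Phys. A {\bf 36} (2003), 3049--3066.

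\bibitem{OW} R.~O'Donnell, J.~Wright,
{\it Efficient quantum tomography II}, arXiv:1612.00034 (2016).

\bibitem{Th} E.~Thoma,
{\it Die unzerlegbaren, positiv-definiten Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe},
Math. Z. {\bf 85} (1964), 40--61.

\bibitem{VK} A.~Vershik, S.~Kerov,
{\it Asymptotic theory of characters of the symmetric group},
Funct. Anal. Appl. {\bf 15} (1981), 246--255.

\end{thebibliography}

\end{document}
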